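# Coherent transforms over hyperbolic base manifolds and the growth of algebras with non-Lie commutation relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider algebras given by finitely many polynomial non-Lie relations whose classical limit is an affine variety with a compact real symplectic component $M$. Suppose that $\pi_2(M)=0$ and that $\pi_1(M)$ is hyperbolic in the sense of Gromov. Using coherent states over the universal covering of $M$, we construct exact representations of the algebra, with no quantization condition. These representations show that the algebra contains a free subalgebra, has exponential growth, and is not Noetherian. In particular, the sphere and the torus are the only compact two-dimensional base manifolds of Noetherian algebras. It also follows that a very general affine surface of degree at least four, with its symplectic bracket, has no finitely presented quantization of subexponential growth.

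## 1. Introduction

A *base manifold* of an algebra with non-Lie commutation relations is a symplectic leaf of its classical limit. Over such a leaf one builds coherent states and a Toeplitz model of the algebra. Karasev and Novikova [1] did this for the cylinder and the torus, after earlier work on the plane and the sphere. They left open the problem of arbitrary base manifolds.

If the relations are required to hold only as series in $\hbar$, any symplectic manifold can be used [2, 3]. The algebras of [1], like enveloping algebras and Sklyanin algebras, are of a stricter kind. They have finitely many polynomial relations, and these hold exactly at numerical values of $\hbar$. One would like to know which manifolds can serve as a base for such an algebra.

The same question arises in brane quantization. Gukov and Witten [4, §1.3] ask whether a given symplectic manifold has a suitable affine complexification, one requirement being that its ring of functions admit an actual deformation. They expect a quartic surface to fail this requirement. Here they follow Kontsevich [5], who constructs Noetherian quantizations of polynomial growth under geometric conditions that exclude K3 surfaces. The algebraic problem goes back to Artin [6].

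Several constructions come close to giving other base manifolds. Polynomial relations attached to surfaces of any genus were proposed in [7], where the representations were worked out for spheres and tori. Surfaces of higher genus have quantizations by twisted group $C^*$-algebras [8]. Brane quantization has been realized for Kähler manifolds with a suitably chosen complexification, and in the semi-flat setting [9, 10].

In the present paper we find a topological obstruction that works in all dimensions. *If an exact algebra has a compact base manifold with trivial $\pi_2$ and hyperbolic $\pi_1$, for instance one of negative curvature, then the algebra contains a free subalgebra and is neither left nor right Noetherian* (Theorem 2.1). The number of generators and the degrees of the relations are arbitrary. Thus, for Noetherian algebras and for algebras of subexponential growth, the list of compact surfaces in [1] cannot be enlarged. We do not settle the case of general aspherical manifolds.

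Similar restrictions are known when the classical variety is assumed to have a good compactification. For ruled surfaces they follow from the Hodge index theorem, and in higher dimensions there is the Viterbo–Eliashberg theorem [11]. We assume no compactification and obtain the restriction from the algebra itself.

The proof uses the covering construction that [1] applies to nonresonant tori. Over the universal covering we solve the relations asymptotically and then exactly. Hamiltonian isotopies along noncontractible loops then transfer a free subgroup of $\pi_1$ into the algebra. Correcting approximate representations by vanishing second cohomology is a known method; see [12]. The vanishing that we use originates with Gromov [13] and Gersten, and we take it from Mineyev [14, 15]. The main work is to pass from this classical vanishing to an estimate for operators that is uniform in $\hbar$.

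## 2. Commutation relations and base manifolds

Let $F=\mathbb C\{\hbar\}\langle x_1,\dots,x_d\rangle$ be the free algebra over the ring of convergent series. Let $A=F/I$ be defined by the relations
$$
[x_j,x_l]=i\hbar P_{jl}(x),\qquad K_\nu(x)=0, \tag{2.1}
$$
where $P_{jl}=-P_{lj}$ and the finitely many $K_\nu$ belong to $F$. The $K_\nu$ may, for example, fix the values of Casimir elements. We call $A$ an *exact quantization* if multiplication by $\hbar$ is injective in $A$. Substituting a small number $\hbar$ into (2.1) gives a complex algebra $A_\hbar$.

Let $p_{jl}$ and $f_\nu$ be the commutative polynomials obtained from $P_{jl}$ and $K_\nu$ at $\hbar=0$. The equations $f_\nu=0$ define a scheme $Y\subset\mathbb C^d$ with Poisson bracket $\{x_j,x_l\}=p_{jl}$.

By a *compact base manifold* we mean a closed connected submanifold $M\subset Y\cap\mathbb R^d$ of dimension $2n>0$ with the following properties. Along $M$, the scheme $Y$ is smooth of complex dimension $2n$, and the bracket is nondegenerate and real. Thus $M$ is symplectic. No involution on $A$ is required.

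If $Y$ has a real structure, real generators can always be arranged. Indeed, choose $u_j\in A$ lifting the real part of the function $x_j$, and replace $x_j$ by the pair $u_j$, $(x_j-u_j)/i$.

**Theorem 2.1.** *Let an exact quantization $A$ have a compact base manifold $M$ such that $\pi_2(M)=0$ and $\Gamma=\pi_1(M)$ is hyperbolic. Then for $\hbar=1/k$, where $k$ is any sufficiently large integer, the algebra $A_\hbar$*

*(a) contains a free algebra on two generators, and so has exponential growth;*

*(b) is neither left nor right Noetherian.*

We keep these assumptions until the end of Section 5.

Let $X=(X_1,\dots,X_d)$ be elements of an algebra in which $\hbar$ is an invertible scalar. Put
$$
\nabla_j=\frac1{i\hbar}[X_j,\,\cdot\,],\qquad E_{jl}=\nabla_jX_l-P_{jl}(X),\qquad G_\nu=K_\nu(X).
$$
The relations (2.1) read $\Phi(X)=0$, where $\Phi=(E,G)$. For $u\in F$, let $\partial_mu[t]$ be the derivative of $u(X)$ when $X_m$ is varied in the direction $t$. The derivative of $\Phi$ is
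$$
D_Xt=\Big(\nabla_jt_l-\nabla_lt_j-\sum_m\partial_mP_{jl}[t_m],\ \ \sum_m\partial_mK_\nu[t_m]\Big).
$$

A *multiplier* is an operator $t\mapsto\sum u(X)\,t\,u'(X)$, the sum being finite and $u,u'\in F$. The letter $\mathsf M$ stands for various matrices of multipliers. Choose $s_{\kappa\nu}\in F$ whose commutative images at $\hbar=0$ generate the module of syzygies of the $f_\nu$.

**Lemma 2.1.** *There is an identity $Z_X\Phi(X)=0$, where the linear operator $Z_X$ has the components*
$$
\begin{aligned}
Z^1_{jlr}(E,G)&=\sum_{\rm cycl}\Big(\nabla_jE_{lr}+\sum_m\partial_mP_{lr}[E_{jm}]\Big)+\hbar\mathsf ME+\mathsf MG,\\
Z^2_{j\nu}(E,G)&=\nabla_jG_\nu-\sum_m\partial_mK_\nu[E_{jm}]+\hbar\mathsf ME+\mathsf MG,\\
Z^3_\kappa(E,G)&=\sum_\nu s_{\kappa\nu}(X)G_\nu+\hbar\mathsf ME+\hbar\mathsf MG .
\end{aligned}
$$

*Proof.* We work in $F[1/\hbar]$ with $X=x$. Every element of $I$ has the form $\hbar\mathsf ME+\mathsf MG$, and
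$$\nabla_ju=\sum_m\partial_mu[E_{jm}+P_{jm}].$$
By the Jacobi identity, the explicit part of $Z^1$ equals $-\sum_{\rm cycl}\sum_m\partial_mP_{lr}[P_{jm}]$. The explicit part of $Z^2$ equals $\sum_m\partial_mK_\nu[P_{jm}]$. Both elements lie in $F$, and they belong to $I$ after multiplication by $\hbar^2$. By exactness they belong to $I$.

Finally, $\sum s_{\kappa\nu}K_\nu$ lies in the ideal generated by $\hbar$ and the commutators. Hence it equals $\hbar\mathsf ME+\hbar u$ with $u\in F$, and exactness gives $u\in I$. ∎

The vector fields $V_j=\{x_j,\cdot\}$ span $TM$. In $D_X$ and $Z_X$, replace $\nabla_j$ by $V_j$, and replace each multiplier by the function $\sum uu'$ at $\hbar=0$. This gives differential operators $D_0$ and $Z_0$ on $M$.

We have $Z_0D_0=0$. To see this, differentiate the identity of Lemma 2.1 at $X=x$ in a star-product algebra on $M$, where $\Phi(x)=O(\hbar)$. The operator
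$$\square_0=D_0D_0^*+Z_0^*Z_0$$
has the scalar principal symbol $\sum_j\xi(V_j)^2$ and is therefore elliptic.

For a 2-form $\alpha$, put $\iota\alpha=(\alpha(V_j,V_l),0)$. Since $[V_j,V_l]=\sum_m\partial_mp_{jl}\,V_m$, we have
$$
\iota\,d\beta=D_0\big(\beta(V_j)\big),\qquad Z^1_0\iota\alpha=d\alpha(V_j,V_l,V_r). \tag{2.2}
$$

**Lemma 2.2.** *There are differential operators $\mathsf a,\mathsf b,\mathsf c,\pi$ on $M$, with $\pi$ taking values in 2-forms, such that*
$$
1=\iota\pi+D_0\mathsf a+\mathsf bZ_0,\qquad d\pi=\mathsf cZ_0 .
$$

*Proof.* Call an expression in $w$ negligible if it is a differential operator applied to $Z_0w$.

Since $Y$ is smooth, the matrix $(\partial_mf_\nu)$ has constant rank on $M$, and its image is the kernel of $(s_{\kappa\nu})$. By the formula for $Z_0^3$, there is a bundle map $\mathsf a$ such that the second component of $w-D_0\mathsf aw$ is negligible.

Let $e$ be the first component. The formula for $Z_0^2$ shows that $\sum_m\partial_mf_\nu\,e_{jm}$ is negligible. The vectors $(\partial_mf_\nu)_m$ span all linear relations among the $V_m$ at each point. Hence $w-D_0\mathsf aw=\iota\pi w$ up to a negligible term, for a suitable $\pi$. By (2.2), $d\pi w$ is negligible. ∎

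Let $\widetilde M$ be the universal covering, and let $C_b^\infty$ denote smooth objects on it with all derivatives bounded. Choose a real $\rho\in C_0^\infty(\widetilde M)$ whose translates $\rho_g$, $g\in\Gamma$, satisfy $\sum\rho_g^2=1$.

We use two theorems on hyperbolic groups.

- **(H1)** [14] Let $\mathcal E$ be a normed space. On the universal covering of a $K(\Gamma,1)$ with finite skeleta, the complex of bounded $\mathcal E$-valued cellular cochains is exact in degrees $\ge2$.
- **(H2)** [15] Every class in $H^2(\Gamma,\mathbb C)$ contains a bounded cocycle.

**Lemma 2.3.** *(a) Let $\mathcal E$ be a Banach space and $\alpha\in C_b^\infty$ an $\mathcal E$-valued 2-form on $\widetilde M$. There is a 1-form $\beta$ such that, for all $r$,*
$$
\|\beta\|_{C^r}\le C_r\|\alpha\|_{C^{r+N}},\qquad \|\alpha-d\beta\|_{C^r}\le C_r\|d\alpha\|_{C^{r+N}},
$$
*where $N$ and $C_r$ do not depend on $\alpha$.*

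*(b) A closed complex 2-form on $M$ has a primitive $\beta\in C_b^\infty$ on $\widetilde M$ such that $\gamma^*\beta-\beta=d\varphi_\gamma$. The functions $\varphi_\gamma$, $\gamma\in\Gamma$, can be chosen in a bounded subset of $C_b^\infty$.*

*Proof.* (a) Lift a finite cover of $M$ by small convex balls. The Čech–de Rham argument [16] gives a chain map $\mathsf I$ from forms to cochains on the nerve and a chain map $\mathsf W$ in the opposite direction. It also gives a homotopy
$$1=\mathsf W\mathsf I+d\mathsf H+\mathsf Hd.$$
These operators act within bounded distance and are continuous for the $C_b^\infty$ and sup norms.

Since $\pi_2(M)=0$, the nerve has the same 3-skeleton as a complex of the kind in (H1). So the coboundary $\delta$ on bounded cochains has closed range in degrees 2 and 3, and there is no cohomology in degree 2. By the open mapping theorem,
$$\mathsf I\alpha=\delta b+c,\qquad \|b\|\le C\|\mathsf I\alpha\|,\qquad \|c\|\le C\|\mathsf Id\alpha\|.$$
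Take $\beta=\mathsf Wb+\mathsf H\alpha$.

(b) We have $H^2(M)=H^2(\Gamma)$. Put $\zeta_g=\rho_g^2$. Up to the differential of an invariant form, the given form equals
$$\sum c(g_0,g_1,g_2)\,\zeta_{g_0}\,d\zeta_{g_1}\wedge d\zeta_{g_2},$$
where $c$ is a bounded homogeneous alternating cocycle. Take $\beta=\sum c(1,g_0,g_1)\zeta_{g_0}d\zeta_{g_1}$. The cocycle identity gives $\varphi_\gamma=\pm\sum_gc(\gamma^{-1},1,g)\zeta_g$. ∎

## 3. Reproducing kernels and coherent states

From now on $\hbar=1/k$. The symplectic form is exact on $\widetilde M$, so it has a prequantum line bundle $L$ there. Fix a compatible almost complex structure on $M$.

Let $\Pi$ be the projection of $L^2(\widetilde M,L^k)$ onto the lowest spectral cluster of the renormalized Bochner Laplacian. In the Kähler case this is the Bergman projection. Put $T(f)=\Pi f\Pi$. Each $\gamma\in\Gamma$ lifts to a unitary operator $U_\gamma$ that commutes with $\Pi$ and satisfies $U_\gamma^{-1}T(f)U_\gamma=T(\gamma^*f)$.

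We use the following results for manifolds of bounded geometry [17, 18]; see [19] for the compact case. The Liouville measure $dy$ is normalized by $k^{-n}\Pi(y,y)\to1$.

- **(Q1)** We have $|\Pi(y',y)|\le Ck^ne^{-c\sqrt k\,d(y',y)}$. In normal coordinates and the radial trivialization, uniformly in their center,
$$
k^{-n}\Pi\Big(\frac z{\sqrt k},\frac{z'}{\sqrt k}\Big)=\mathcal P(z,z')+O\big(k^{-1/2}(1+|z|+|z'|)^Ne^{-c|z-z'|}\big)+O(e^{-c\sqrt k}),
$$
where $\mathcal P$ is the Bargmann projection on $\mathbb C^n$. Both estimates may be differentiated, each derivative on $\widetilde M$ costing a factor $\sqrt k$.
- **(Q2)** For $f,f'\in C_b^\infty$, the product $T(f)T(f')$ has a complete expansion $T(f\star f')$ in operator norm. Here $\star$ is the lift of a star-product on $M$, and $f\star f'-f'\star f=i\hbar\{f,f'\}+O(\hbar^2)$.

By the uniform boundedness principle, each remainder in (Q2) is controlled by finitely many derivatives of $f$ and $f'$.

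Fix a relatively compact fundamental domain $\Delta$ with nonempty interior. We call its translates $g\Delta$ *cells*. Let $\mathcal V$ be the Banach space of sections $v=\Pi v$ with finite norm
$$|v|=\sum_g\|v\|_{L^2(g\Delta)}.$$
For a kernel $a=\Pi a\Pi$, put $a_{gg'}=k^{-n/2}\|a\|_{L^2(g\Delta\times g'\Delta)}$ and
$$
\|a\|^2=\sum_{g,g'}a_{gg'}^2,\qquad |a|=\sup_{g'}\sum_ga_{gg'} .
$$
The first norm defines the Hilbert space $\mathcal H$ of Hilbert–Schmidt operators. The second defines a Banach algebra $\mathcal B$ with unit $\Pi$, acting on $\mathcal V$:
$$
|aa'|\le k^{n/2}|a||a'|,\qquad |av|\le k^{n/2}|a||v|. \tag{3.1}
$$

For a family of functions $w=(w_\gamma)_{\gamma\in\Gamma}$ on $\widetilde M$, we use the $L^2$ norm and the norm
$$|w|=\sup_g\sum_\gamma\|w_\gamma\|_{L^2(g\Delta)}.$$
The norm $|w|_r$ includes the derivatives up to order $r$. By the Sobolev inequalities, these norms are comparable, up to a fixed shift of $r$, to the $C^r$ norms of $w$ as an $\ell^1(\Gamma)$-valued function. To the piece $w_\gamma|_{g\Delta}$ we assign the pair of cells $(\gamma g\Delta,g\Delta)$.

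An operator between these spaces has a block matrix indexed by cells or pairs of cells. We call a $k$-dependent operator $S$ *quasilocal of range $r_0$* if its blocks have norm at most $k^C$, and at most $k^Ce^{-c\sqrt k\,r}$ at distance $r>r_0$. The number of cells within distance $r$ grows at most exponentially. Therefore products of quasilocal operators are quasilocal, and
$$
|S|\le C(r_0)\|S\|+O(k^{-\infty}). \tag{3.2}
$$
Here $\|S\|$ is the operator norm for the Hilbert norms, and $|S|$ is that for the norms $|\cdot|$. The same holds with Sobolev norms on the cells.

The *coherent states* are $e_y=k^{-n/2}\Pi(\cdot,y)$. They satisfy $\|a\|^2=\int\|ae_y\|^2dy$. Since the functions $x_j$ do not separate the sheets of the covering, an operator needs one symbol for each $\gamma$:
$$
(\sigma a)_\gamma(y)=\langle U_\gamma e_y,ae_y\rangle,\qquad \sigma^*w=\sum_\gamma U_\gamma T(w_\gamma).
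$$
Put $\delta_j=k[T(x_j),\cdot\,]$ and $\|a\|_1^2=\|a\|^2+\sum\|\delta_ja\|^2$.

**Lemma 3.1.** *Uniformly in $a\in\mathcal H$, as $k\to\infty$,*
$$
\|\sigma a\|\le(1+o(1))\|a\|,\qquad \|\sigma a\|_{H^1}\le C\|a\|_1,\qquad \|a-\sigma^*\sigma a\|\le o(1)\|a\|_1 .
$$

*Proof.* Let $P_y$ be the projection onto the closed span of the vectors $U_\gamma e_y$. Their Gram matrix is $1+o(1)$, so
$$\|\sigma a\|^2=(1+o(1))\int\|P_yae_y\|^2dy.$$
This proves the first estimate. It also gives
$$
\|a-\sigma^*\sigma a\|^2\le\int\|(1-P_y)ae_y\|^2dy+o(1)\|a\|^2. \tag{3.3}
$$

Say that a family of sections $r_y$ has *size $\eta$* if $|r_y(y')|\le\eta k^{n/2}e^{-c\sqrt k\,d(y',y)}$. For such a family, Schur's test gives
$$
\int\|ar_y\|^2dy\le C\eta^2\|a\|^2,\qquad \sum_\gamma|\langle U_\gamma r_y,v\rangle|^2\le C\eta^2\|v\|^2. \tag{3.4}
$$

Put $b_j=\sqrt k\,(T(x_j)-x_j(y))$. In the Bargmann space, coherent states are displaced by the exponentials of linear Hamiltonians. Hence, by (Q1), the covariant derivative of $e_y$ along $V_j$ equals $\pm i\sqrt k\,b_je_y$ plus a family of size $O(1)$. Since $b_j$ commutes with $U_\gamma$, (3.4) yields
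$$V_j\sigma a=\mp i\,\sigma\delta_ja+O(\|a\|)\quad\text{in }L^2.$$
This is the second estimate.

Let $c_1,\dots,c_n$ be linear combinations of the $b_j$, with bounded coefficients, that correspond to the antiholomorphic coordinates $\bar z_l$ on the tangent space at $y$. In the Bargmann model they are the annihilation operators. Thus $c_le_y$ has size $o(1)$, while $b_je_y$ has size $O(1)$.

We claim that for each $\varepsilon>0$, all large $k$, all $y$ and all $v=\Pi v\in L^2$,
$$
\|(1-P_y)v\|^2\le\varepsilon Q+C_\varepsilon\sum_l\|c_lv\|^2,\qquad Q=\|v\|^2+\sum_j\|b_jv\|^2. \tag{3.5}
$$

First consider the model, with vacuum vector $e_0$. For $u\in L^2(\mathbb C^n)$ we have
$$
\operatorname{dist}(u,\mathbb Ce_0)^2\le\varepsilon\|(1+|z|)u\|^2+C_\varepsilon\Big(\|(1-\mathcal P)u\|^2+\sum_l\|\mathcal P\bar z_lu\|^2_{L^2(|z|<1)}\Big). \tag{3.6}
$$
Otherwise there is a sequence with $\|(1+|z|)u\|=1$ for which the bracket tends to zero and the distance stays at least $\sqrt\varepsilon$. The operator $\mathcal P(1+|z|)^{-1}$ is compact, so a subsequence converges in $L^2$. By analyticity, the limit is a Bargmann vector killed by all annihilation operators. It is then a multiple of $e_0$, a contradiction.

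Now $\|[x_j,\Pi]\|=O(k^{-1/2})$, so
$$\int(1+k|x-x(y)|^2)|v|^2\le CQ.$$
Moreover, $|x-x(y)|$ is comparable to the distance from the orbit $\Gamma y$. Restrict $U_\gamma^{-1}v$ to a ball of small fixed radius about $y$, and rescale it to a function $v_\gamma\in L^2(\mathbb C^n)$. The squared norm of $v$ outside the translates of this ball is $O(Q/k)$, and $\sum_\gamma\|(1+|z|)v_\gamma\|^2\le CQ$. By (Q1),
$$
\sum_\gamma\|(1-\mathcal P)v_\gamma\|^2=o(1)Q,\qquad \sum_\gamma\|\mathcal P\bar z_lv_\gamma\|^2_{L^2(|z|<1)}\le C\|c_lv\|^2+o(1)Q .
$$
Summing (3.6) over $\gamma$ proves (3.5).

Apply (3.5) to $v=ae_y$. Use the identity $b_jae_y=k^{-1/2}(\delta_ja)e_y+ab_je_y$ and its analog for $c_l$. By (3.4), the integral in (3.3) is at most $(C\varepsilon+C_\varepsilon\,o(1))\|a\|_1^2$. ∎

## 4. Representations over the universal covering

We first solve the relations asymptotically. In $(C_b^\infty[[\hbar]],\star)$ we have $\Phi(x)=O(\hbar)$. Suppose that $\hat x=x+O(\hbar)$ and
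$$\Phi(\hat x)=\hbar^mw+O(\hbar^{m+1}),\qquad m\ge1.$$
Lemma 2.1 gives $Z_0w=0$. By Lemmas 2.2 and 2.3(a) and formula (2.2), $w=D_0t$ with $t\in C_b^\infty$. Replacing $\hat x$ by $\hat x-\hbar^mt$ removes this error.

For $m=1$ the error is $\Gamma$-invariant, and we use Lemma 2.3(b) instead. Thus
$$
\hat x_j=x_j+\hbar\big(u_j+\beta(V_j)\big)+O(\hbar^2),\qquad u_j\in C^\infty(M),\qquad \gamma^*\beta-\beta=d\varphi_\gamma . \tag{4.1}
$$

Let $X_j$ be the Toeplitz operator of an asymptotic sum of this series. Then $\Phi(X)=O(k^{-\infty})$ in operator norm and, by quasilocality, in $\mathcal B$. Put $D=D_X$ and $Z=Z_X$.

By (Q2) and (4.1),
$$
\nabla_j\big(U_\gamma T(f)\big)=U_\gamma T\big(V_jf-i(V_j\varphi_\gamma)f\big)+O(k^{-1}).
$$
We therefore twist the symbol maps and set
$$\tau w=\sigma^*(e^{i\varphi_\gamma}w_\gamma),\qquad (\varsigma a)_\gamma=e^{-i\varphi_\gamma}(\sigma a)_\gamma .$$
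The factors $e^{\pm i\varphi_\gamma}$ are uniformly bounded in $C_b^\infty$, and $\tau\varsigma=\sigma^*\sigma$. For some $N$,
$$
D\tau-\tau D_0=O(k^{-1}):H^N\to\mathcal H,\qquad \varsigma Z-Z_0\varsigma=O(k^{-1}):\mathcal H\to H^{-N}. \tag{4.2}
$$
The first formula follows from (Q2) on each cell and the Sobolev inequality. The second is the adjoint of the same computation for $Z^*$.

**Lemma 4.1.** *There is a constant $C$ with the following property for all large $k$. For every tuple $\Psi=(E,G)$ with entries in $\mathcal B$, there is $t\in\mathcal B^d$ such that*
$$
|t|\le C|\Psi|,\qquad |\Psi-Dt|\le\tfrac14|\Psi|+k^C|Z\Psi| .
$$

*Proof.* We remove the high frequencies of $\Psi$ by a local parametrix. What remains is close to a Toeplitz operator, and Lemma 2.3 applies to its symbol.

*Step 1: an elliptic estimate.* Differentiating $Z_X\Phi(X)=0$ gives $ZD=O(k^{-\infty})$.

The $\delta_j$ are self-adjoint on $\mathcal H$, and the operators $\nabla_j+i\delta_j$ are uniformly bounded. Since $p_{jl}$ is a polynomial, (Q2) and the Leibniz rule give $\|[\delta_j,\delta_l]a\|\le C\|a\|_1$. Expanding the squares, we obtain for skew-symmetric $E$
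$$
\sum_{j<l<r}\Big\|\sum_{\rm cycl}\delta_jE_{lr}\Big\|^2+\sum_l\Big\|\sum_j\delta_jE_{jl}\Big\|^2=\sum_j\|\delta_jE\|^2+O(\|E\|\,\|E\|_1).
$$
Up to bounded operators, the two terms on the left are the squared norms of $Z^1\Psi$ and $D^*\Psi$. The component $Z^2$ controls $\delta_jG$. Hence
$$
\|\Psi\|_1^2\le C\big(\|\Psi\|^2+\|D^*\Psi\|^2+\|Z\Psi\|^2\big).
$$

For $\mu\ge1$ put $R=(\mu+DD^*+Z^*Z)^{-1}$. Then
$$
\|\mu R\|\le1,\qquad \|D^*R\|\le\mu^{-1/2},\qquad\|RZ^*\|\le\mu^{-1/2},\qquad \|\mu R\Psi\|_1\le C\sqrt\mu\,\|\Psi\| .
$$
Moreover, $Z^*Z$ commutes with $R$ modulo $O(k^{-\infty})$. Therefore
$$DD^*R+RZ^*Z=1-\mu R+O(k^{-\infty}).$$

*Step 2: localization.* For $p=(g,g')$ put $\chi_pa=T(\rho_g)\,a\,T(\rho_{g'})$. Then $\sum\chi_p^2=1+O(k^{-1})$. The commutators of $\chi_p$ with $D$, $Z$ and $\delta_j$ are uniformly bounded. Like $\chi_p$ itself, they are concentrated near the pair $p$, with exponentially small tails. Define
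$$
h=\sum_p\chi_pD^*R\chi_p,\qquad h'=\sum_p\chi_pRZ^*\chi_p,\qquad S=1-Dh-h'Z .
$$
These operators are quasilocal, with range independent of $\mu$. Commuting $D$ and $Z$ with $\chi_p$, we find
$$
S=S_1+O(\mu^{-1/2})+O(k^{-1}),\qquad S_1=\sum_p\chi_p\,\mu R\,\chi_p .
$$
Here $\|S_1\|\le C$ and $\|S_1\Psi\|_1\le C\sqrt\mu\,\|\Psi\|$. We also have
$$
ZS=(1-Zh')Z+O(k^{-\infty}). \tag{4.3}
$$

*Step 3: passage to symbols.* Take an even Schwartz function $\phi$ with $\phi(0)=1$ and compactly supported Fourier transform. For $0<\lambda\le1$ put $J=\phi(\lambda\sqrt{\square_0})$, acting on each component $w_\gamma$. This operator is smoothing. By finite propagation speed, it acts within a bounded distance. It also satisfies $\|(1-J)w\|\le C\lambda\|w\|_{H^1}$.

By Lemma 3.1,
$$
\|(1-\tau J\varsigma)S\|\le C\mu^{-1/2}+C\lambda\sqrt\mu+o(1).
$$
Choose $\mu$ large, then $\lambda$ small, and fix both. By (3.2), for large $k$,
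$$
|(1-\tau J\varsigma)S|\le\tfrac18. \tag{4.4}
$$

Put $w=J\varsigma S\Psi$. Then $|w|_r\le C_r|\Psi|$ for all $r$. We show that $w$ is almost closed.

Write $1-J=\square_0\psi(\square_0)$. Since $Z_0D_0=0$, we have
$$Z_0J=J'Z_0,\qquad J'=1-Z_0\psi(\square_0)Z_0^*.$$
The operator $J'$ acts within a bounded distance and is bounded on every Sobolev space.

Given $r$ and $\varepsilon$, choose an invariant mollifier $J_1$ so close to the identity that $|(1-J_1)Z_0w|_r\le\varepsilon|\Psi|$. This is possible because the higher derivatives of $w$ are bounded by $C|\Psi|$. Further,
$$
J_1Z_0w=J_1J'\varsigma ZS\Psi+J_1J'(Z_0\varsigma-\varsigma Z)S\Psi .
$$
By (4.2), (4.3) and (3.2), for large $k$,
$$
|Z_0w|_r\le2\varepsilon|\Psi|+k^C|Z\Psi|. \tag{4.5}
$$

*Step 4: hyperbolicity.* Apply Lemma 2.2 to $w$, and apply Lemma 2.3(a) to $\pi w$ with $\mathcal E=\ell^1(\Gamma)$. Using (2.2), we obtain
$$
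w=D_0s+w',\qquad |s|_N\le C|\Psi|,\qquad |w'|\le C|Z_0w|_r ,
$$
where $r$ is fixed. Put $t=h\Psi+\tau s$. Then
$$
\Psi-Dt=h'Z\Psi+(1-\tau J\varsigma)S\Psi+\tau w'+(\tau D_0-D\tau)s .
$$
It remains to use (4.2), (4.4) and (4.5) with $\varepsilon$ small. ∎

**Theorem 4.1.** *For all large $k$, the algebra $A_{1/k}$ has an exact representation in $\mathcal V$ by operators $\widehat X_j\in\mathcal B$ with $|\widehat X_j-X_j|=O(k^{-\infty})$.*

*Proof.* By (3.1), the first two derivatives of the maps $X'\mapsto\Phi(X')$ and $X'\mapsto Z_{X'}$ are bounded by a power of $k$ when $|X'-X|\le1$.

Put $X^0=X$ and $X^{m+1}=X^m-t^m$, where $t^m$ is given by Lemma 4.1 for $\Psi^m=\Phi(X^m)$. Lemma 2.1 gives
$$Z\Psi^m=(Z-Z_{X^m})\Psi^m.$$
Together with Taylor's formula, this yields
$$
|\Psi^{m+1}|\le\Big(\tfrac14+k^{C}|X^m-X|+k^{C}|\Psi^m|\Big)|\Psi^m| .
$$
Since $|\Psi^0|=O(k^{-\infty})$, induction gives $|\Psi^m|\le2^{-m}|\Psi^0|$ and $|X^m-X|\le2C|\Psi^0|$. The sequence $X^m$ converges to the required solution. ∎

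**Remark 4.1.** No integrality condition on the symplectic form has been used. The obstruction in $H^2(M)$, which produces the resonance condition on the torus in [1], disappears because of Lemma 2.3.

## 5. Transport along loops and free subalgebras

Let $\mathfrak A$ be the image of $A_{1/k}$ among the operators on $\mathcal V$, and let $\overline{\mathfrak A}$ be its norm closure. We now find elements of $\overline{\mathfrak A}$ that move states from one sheet of the covering to another.

Fix a point $o$ in the interior of $\Delta$. For each generator $s$ of $\Gamma$, there is a Hamiltonian isotopy of $M$ whose lift takes $o$ to $so$. After a correction near this point, the final map coincides with $s$ on a small ball $B_0\subset\Delta$ about $o$. Lifts of isotopies commute with $\Gamma$, so compositions realize every $\gamma\in\Gamma$ on the same ball $B_0$. Also, any point can be moved to $o$.

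Hence there are balls $B_1,\dots,B_m$ in $\widetilde M$, which embed in $M$ and cover it, with the following property. *For every $\alpha\le m$ and every $\gamma\in\Gamma$, some lifted Hamiltonian isotopy $\phi_t$ carries $\overline{B}_\alpha$ into $\gamma B_0$.* This is an open condition, so the Hamiltonians $H_t$ can be taken to be real polynomials in $x$.

Choose $\theta_\alpha\in C_0^\infty(B_\alpha)$ whose translates $\theta_{\alpha,g}$ form a partition of unity on $\widetilde M$.

**Lemma 5.1.** *There is a constant $C_0$ with the following property. For any $\alpha$, $\gamma$ and $\varepsilon>0$, and all large $k$, there are $S\in\overline{\mathfrak A}$ and a function $\kappa$ with $C_0^{-1}\le|\kappa|\le C_0$ such that*
$$
\sum_g\Big|\,\|Sv\|_{L^2(g\gamma\Delta)}-\|\kappa\,\theta_{\alpha,g}v\|_{L^2}\Big|\le\varepsilon|v|,\qquad v\in\mathcal V .
$$

*Proof.* Define $W_t\in\overline{\mathfrak A}$ by
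$$\dot W_t=ikH_t(\widehat X)W_t,\qquad W_0=1,$$
with a fixed ordering in the polynomials $H_t$. By (4.1), as operators on $\mathcal V$,
$$
kH_t(\widehat X)=kT(H_t)+T(H_t')+O(k^{-1}),
$$
where $H'_t-\beta(\{H_t,\cdot\})$ is $\Gamma$-invariant. Let $W_t^0$ be the propagator generated by $ikT(H_t)$. It is unitary in $L^2$.

The operators $(W_t^0)^{\pm1}$ are bounded on $\mathcal V$ uniformly in $k$. Indeed, $|v|$ is uniformly equivalent to $\sum_g\|T(\rho_g^2)v\|$. Along the evolution, the derivative of the $g$-th term is at most $k\|[T(\rho_g^2),T(H_t)]v\|$. The sum of these quantities is at most $C|v|$, and Gronwall's inequality applies.

Duhamel's formula and (Q2) now give, on $\mathcal V$,
$$
(W_t^0)^{-1}T(f)W_t^0=T(f\circ\phi_t)+O(k^{-1}),\qquad f\in C_b^\infty. \tag{5.1}
$$
Consequently,
$$
W_1=W_1^0T(\mathsf m)+O(k^{-1}),\qquad \mathsf m=\exp\Big(i\int_0^1H_t'\circ\phi_t\,dt\Big).
$$
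The function $\mathsf m$ is not invariant. However, for $y\in B_\alpha$ the ratio
$$
\kappa(gy):=\frac{\mathsf m(gy)}{\mathsf m(y)}=\exp i\big(\varphi_g(\phi_1y)-\varphi_g(y)\big)
$$
has modulus between $C_0^{-1}$ and $C_0$, where $C_0=\exp(2\sup_g\|\varphi_g\|_\infty)$. This constant does not depend on the isotopy.

Let $u$ be a polynomial that approximates the invariant function $\sum_g(\theta_\alpha/\mathsf m)\circ g^{-1}$ uniformly, and put $S=W_1u(\widehat X)$. Up to an error of arbitrarily small norm,
$$
Sv=\sum_gW_1^0\,T(\kappa\theta_{\alpha,g})v .
$$
By unitarity, the $g$-th term has $L^2$ norm $\|\kappa\theta_{\alpha,g}v\|$. By (5.1), it is supported in $g\gamma\Delta$. Both statements hold up to errors whose sum over $g$ is $O(k^{-1/2})|v|$, because the commutator of $\Pi$ with a smooth cutoff is $O(k^{-1/2})$ and is concentrated near the support of the cutoff. ∎

*Proof of Theorem 2.1.* We have $H^2(\Gamma,\mathbb R)=H^2(M,\mathbb R)\ne0$. So the hyperbolic group $\Gamma$ is neither finite nor virtually cyclic, and it contains free groups of every finite rank.

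Fix an integer $q>C_0^2+1$. Choose elements $\gamma_{\nu\alpha j}$, for $\nu=1,2$, $\alpha\le m$ and $j\le q$, that freely generate a subgroup. Let $S_{\nu\alpha j}$ be the operator of Lemma 5.1 for $\alpha$ and $\gamma_{\nu\alpha j}$, and put
$$a_\nu=\sum_{\alpha,j}S_{\nu\alpha j}.$$
We claim that for small $\varepsilon$ and large $k$,
$$
|a_1v_1+a_2v_2|\ge c\,(|v_1|+|v_2|),\qquad c>0. \tag{5.2}
$$
The argument is the $\ell^1$ estimate for expander graphs [20], which is particularly simple on a tree.

Form a bipartite graph with *inputs* $(\nu,\alpha,g)$ and *outputs* $g'\in\Gamma$. Join each input to the $q$ outputs $g\gamma_{\nu\alpha j}$, and give the $j$-th edge the weight
$$\|S_{\nu\alpha j}v_\nu\|_{L^2(g\gamma_{\nu\alpha j}\Delta)}.$$
A cycle would give a reduced relation among the $\gamma_{\nu\alpha j}$, so the graph is a forest. Root each tree at an input.

The norm of $a_1v_1+a_2v_2$ on an output cell is at least the weight of the edge to its parent minus the weights of the edges to its children. Each input has at most one parent and at least $q-1$ children. Summing over the outputs, we get
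$$
|a_1v_1+a_2v_2|\ge\Big(\frac{q-1}{C_0}-C_0\Big)\sum_{\nu,\alpha,g}\|\theta_{\alpha,g}v_\nu\|-mq\varepsilon\,(|v_1|+|v_2|).
$$
This proves (5.2). The inequality survives small perturbations, so we may take $a_1,a_2\in\mathfrak A$. Thus
$$
a_1u_1+a_2u_2=0,\quad u_1,u_2\in\mathfrak A\qquad\Longrightarrow\qquad u_1=u_2=0. \tag{5.3}
$$

It follows that the sum of the nonzero right ideals $a_2^ja_1\mathfrak A$, $j\ge0$, is direct. Hence neither $\mathfrak A$ nor $A_{1/k}$ is right Noetherian. The opposite algebra satisfies the same hypotheses, and this proves (b).

Assertion (a) follows from (5.3) by Jategaonkar's argument. Let $c+a_1u_1+a_2u_2=0$ be a nontrivial polynomial relation between $a_1$ and $a_2$ of least degree, with $c\in\mathbb C$. We may assume that the polynomial $u_1$ is nonzero. Multiplying by $a_2$ on the right and using (5.3), we get the relation $u_1a_2=0$. It has no constant term, and its degree is no larger. A second application of (5.3) gives a relation of smaller degree, a contradiction. So $a_1,a_2$ generate a free algebra, and so do their preimages in $A_{1/k}$. ∎

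The convergence of the coefficients in (2.1) can be dropped. Let $\mathbb K$ be the algebraic closure of $\mathbb C((\hbar))$.

**Theorem 5.1.** *Let $A$ be defined by relations (2.1) with coefficients in $\mathbb C[[\hbar]]$, and let the other assumptions of Theorem 2.1 hold. Then $A\otimes\mathbb K$ contains a free algebra on two generators and is neither left nor right Noetherian. In particular, $A[1/\hbar]$ has exponential growth over $\mathbb C((\hbar))$.*

*Proof.* Lemma 2.1 holds without change. Let $c(\hbar)$ be the finite list of the coefficients in the relations and in the identities of that lemma. Let $\mathcal W$ be the Zariski closure of the point $(\hbar,c(\hbar))$ over $\overline{\mathbb Q}$. The identities hold at all points of $\mathcal W$ where $\hbar\neq0$.

By Artin's approximation theorem [21], a formal solution of a system of analytic equations agrees with a convergent solution to any prescribed finite order. So there is a convergent $\tilde c\equiv c\bmod\hbar$ with $(\hbar,\tilde c(\hbar))\in\mathcal W$.

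The proof of Theorem 2.1 used exactness only through Lemma 2.1. It therefore applies at the point $(1/k,\tilde c(1/k))$. It also applies at all points of $\mathcal W$ close enough to this one, since the errors remain $O(k^{-\infty})$.

By Baire's theorem, one of these points is generic over $\overline{\mathbb Q}$. The corresponding embedding $\overline{\mathbb Q}(\hbar,c(\hbar))\to\mathbb C$ extends to an isomorphism $\mathbb K\to\mathbb C$. This isomorphism carries $A\otimes\mathbb K$ to the algebra at that point. Finally, growth does not change under extension of the field. ∎

## 6. Examples: closed surfaces, ball quotients, and surfaces in $\mathbb C^3$

**Example 6.1.** A closed orientable surface of genus at least two satisfies the hypotheses of Theorem 2.1. Hence, *if the algebras $A_\hbar$ are Noetherian or have subexponential growth, every compact two-dimensional base manifold is a sphere or a torus.*

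Both cases occur. Central quotients of the enveloping algebra of $su(2)$ give the sphere. The relation $UV=e^{i\hbar}VU$ with invertible $U,V$ gives the torus.

The result applies, in particular, to algebras with a Poincaré–Birkhoff–Witt basis and Casimir elements, such as the algebras of Sklyanin type in [1]. If the symbols of central elements $K_\nu$ form a regular sequence, the quotient by them is an exact quantization. Both the Noetherian property and subexponential growth pass to this quotient. So a closed surface of higher genus cannot be a symplectic component of a regular common level of the Casimir functions.

**Example 6.2.** Let $M$ be a compact smooth quotient of the ball in $\mathbb C^n$, or a smooth complete intersection of ample divisors in such a quotient with $\dim_{\mathbb C}M\ge3$. Then $\pi_2(M)=0$ and $\pi_1(M)$ is hyperbolic; in the second case this follows from the Lefschetz theorem.

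Whatever symplectic form is chosen on $M$, no affine symplectic complexification of $M$ has an exact quantization that is Noetherian or of polynomial growth. Thus the question of Gukov and Witten has a negative answer if a suitable complexification is required to have such a quantization.

**Example 6.3.** Let $f(x,y,z)$ be a complex polynomial of degree at least four whose coefficients are algebraically independent over $\mathbb Q$. Equip the surface $Y=\{f=0\}$ with any nondegenerate Poisson bracket. In degree four, $Y$ is an affine part of a K3 surface.

*If $A$ is a finitely presented flat quantization of $Y$ over $\mathbb C[[\hbar]]$, then $A[1/\hbar]$ has exponential growth, and $A\otimes\mathbb K$ is not Noetherian.*

To prove this, note that the curve at infinity is irreducible, so invertible functions on $Y$ are constant. The bracket is therefore a constant multiple of the Jacobian bracket $\{x,y\}=\partial_zf$ (and cyclic permutations). The constant is removed by rescaling $\hbar$.

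Now consider
$$
f_0=x^4+y^4+z^4-x^2-y^2-z^2+\tfrac38 .
$$
Below the level zero, this function has eight minima and twelve critical points of index one. They are joined like the vertices and edges of a cube, so the real zero set is a closed surface of genus five.

A small real perturbation of $f_0$, of the same degree as $f$ and with algebraically independent coefficients, retains such a component. An automorphism of $\mathbb C$ takes $f$ to this perturbation. Applied to the coefficients of $A$, it produces an algebra to which Theorem 5.1 applies.

The bound on the degree is sharp, since cubic surfaces are quantized by quadratic commutation relations with a cubic Casimir element [22].

**Remark 6.1.** One may ask whether every compact aspherical base manifold of an algebra of polynomial growth has a virtually nilpotent fundamental group. Our proof does not give this. Property (H1) characterizes hyperbolic groups, and it already fails for a product of two surfaces of higher genus.

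## References

1. M. V. Karasev and E. M. Novikova, *Coherent transforms and irreducible representations corresponding to complex structures on a cylinder and on a torus*, Math. Notes **70** (2001).
2. M. V. Karasev and V. P. Maslov, *Nonlinear Poisson Brackets. Geometry and Quantization*, Amer. Math. Soc., 1993.
3. B. Fedosov, *Deformation Quantization and Index Theory*, Akademie Verlag, 1996.
4. S. Gukov and E. Witten, *Branes and quantization*, Adv. Theor. Math. Phys. **13** (2009); arXiv:0809.0305.
5. M. Kontsevich, *Deformation quantization of algebraic varieties*, Lett. Math. Phys. **56** (2001).
6. M. Artin, *Some problems on three-dimensional graded domains*, London Math. Soc. Lecture Note Ser. **238** (1997).
7. J. Arnlind, M. Bordemann, L. Hofer, J. Hoppe, and H. Shimada, *Noncommutative Riemann surfaces by embeddings in $\mathbb R^3$*, Comm. Math. Phys. **288** (2009).
8. T. Natsume and R. Nest, *Topological approach to quantum surfaces*, Comm. Math. Phys. **202** (1999).
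9. Y. Yau, *Quantization of Kähler manifolds via brane quantization*, arXiv:2401.14574.
10. K. Chan, N. C. Leung, Q. Li, Y.-H. Suen, and Y. Yau, *Brane quantization and SYZ mirror symmetry*, arXiv:2604.26292.
11. V. Kharlamov, *Variétés de Fano réelles (d'après C. Viterbo)*, Astérisque **276** (2002).
12. M. De Chiffre, L. Glebsky, A. Lubotzky, and A. Thom, *Stability, cohomology vanishing, and nonapproximable groups*, Forum Math. Sigma **8** (2020).
13. M. Gromov, *Kähler hyperbolicity and $L_2$-Hodge theory*, J. Differential Geom. **33** (1991).
14. I. Mineyev, *Higher dimensional isoperimetric functions in hyperbolic groups*, Math. Z. **233** (2000).
15. I. Mineyev, *Straightening and bounded cohomology of hyperbolic groups*, Geom. Funct. Anal. **11** (2001).
16. R. Bott and L. W. Tu, *Differential Forms in Algebraic Topology*, Springer, 1982, §§8–9.
17. Yu. A. Kordyukov, X. Ma, and G. Marinescu, *Generalized Bergman kernels on symplectic manifolds of bounded geometry*, Comm. Partial Differential Equations **44** (2019).
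18. Yu. A. Kordyukov, *Berezin–Toeplitz quantization on symplectic manifolds of bounded geometry*, Math. Notes **112** (2022).
19. L. Ioos, W. Lu, X. Ma, and G. Marinescu, *Berezin–Toeplitz quantization for eigenstates of the Bochner-Laplacian on symplectic manifolds*, arXiv:1703.06420.
20. R. Berinde, A. Gilbert, P. Indyk, H. Karloff, and M. Strauss, *Combining geometry and combinatorics: a unified approach to sparse signal recovery*, Proc. 46th Allerton Conference, 2008.
21. M. Artin, *On the solutions of analytic equations*, Invent. Math. **5** (1968).
22. P. Etingof and V. Ginzburg, *Noncommutative del Pezzo surfaces and Calabi–Yau algebras*, J. Eur. Math. Soc. **12** (2010).
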